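\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dist}{dist}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

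\begin{document}
\title{A Diophantine classification of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Dorney showed that rational approximation on an isotropic conic over $\QQ$ always reduces to approximation on a conic $mXZ=mnY^2$. We classify isotropic quadrics of every dimension and signature, over every number field, by the approximabilities of their points. Each is equivalent to a quadric $XZ=q(Y)$, and the lattice spanned by the integral zeros is a complete invariant, even when isomorphisms with irrational coefficients are allowed. Over $\QQ$, the classes of $d$-dimensional quadrics correspond to the genera of quadratic forms in $d$ variables, up to sign. For conics we prove that $m$ and $n$ are unique, give closed formulas for them, and sharpen O'Dorney's divisibility $m^2n\mid\Delta$ to the optimal $m^3n\mid\Delta$, or $m^4n\mid\Delta$ for primitive forms.
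\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $r$ with ring of integers $\OO$. Let $\Phi$ be a nondegenerate quadratic form on a $K$-vector space $V$ of dimension $d+2\ge3$, with bilinear form
\[
 \beta(P,P')=\Phi(P+P')-\Phi(P)-\Phi(P').
\]
We assume that $\Phi$ has a \emph{zero}, meaning a vector $P\ne0$ with $\Phi(P)=0$. Let $\Q\subset\PP(V)$ be the quadric $\Phi=0$, and let $L\subset V$ be an $\OO$-lattice of full rank. We call $(\Q,L)$ an \emph{integral quadric}. The basic case is $K=\QQ$ and $L=\ZZ^{d+2}$.

Put $K_\infty=K\otimes_\QQ\RR$ and $V_\infty=V\otimes_\QQ\RR$. The rational points are dense in the compact manifold $\Q(K_\infty)=\prod_{v\mid\infty}\Q(K_v)$. After choosing a norm on $V\otimes_KK_v$ for each $v\mid\infty$, we assign them the heights
\[
 H_L([P])=\Bigl(\Nm\fa_L(P)\prod_{v\mid\infty}\|P\|_v^{[K_v:\RR]}\Bigr)^{1/r},
 \qquad \fa_L(P)=\{a\in K: aP\in L\}.
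\]
Over $\QQ$, this is the length of a primitive vector on the line $[P]$.

\begin{qn}
When is approximation by rational points of small height the same problem on two integral quadrics?
\end{qn}

\begin{defn}\label{def:main}
Fix any Riemannian metric on $\Q(K_\infty)$.
\begin{enumerate}[(a)]
\item The \emph{approximability} of $\Xi\in\Q(K_\infty)\setminus\Q(K)$ is
\[
 \lambda_L(\Xi)=\limsup_{[P]\in\Q(K),\ [P]\to\Xi}\frac1{H_L([P])\dist([P],\Xi)}\in[0,\infty].
\]
Its finite values form the \emph{Lagrange spectrum}.
\item Let $(\Q',L')$ be a second integral quadric over $K$, defined by $(V',\Phi')$. A \emph{similarity} over $K$ or $K_\infty$ is a linear isomorphism that pulls $\Phi'$ back to an invertible multiple of $\Phi$. A similarity $g:V_\infty\to V'_\infty$ is a \emph{Diophantine equivalence} if there is a continuous $\phi:\Q(K_\infty)\to(0,\infty)$ such that
\[
 \lambda_{L'}(g\Xi)=\phi(\Xi)\lambda_L(\Xi)
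\]
whenever neither $\Xi$ nor $g\Xi$ is rational. Here $\Q'(K_\infty)$ has the metric transported by $g$.
\end{enumerate}
\end{defn}

The factor $\phi$ absorbs the choice of norms and any conformal change of metric. We do not assume that $g$ takes rational points to rational points.

\subsection{Previous work}
Let $\Phi$ be an isotropic ternary form over $\ZZ$ with discriminant $\Delta=\frac12\det\beta>0$. Given distinct real points $\Xi,\Xi'$ of the conic, let $[\Sigma]$ be the intersection of their tangents. O'Dorney \cite{OD} defines $\mu_\Phi(\Xi,\Xi')$ as the supremum of
\begin{equation}\label{eq:quality}
 \frac{2\sqrt{\Delta|\Phi(\Sigma)|}}{|\beta(\Sigma,P)|}
\end{equation}
over the integral zeros $P$, and $\lambda_\Phi(\Xi)$ as its limit superior for $[P]\to\Xi$. His main theorem provides positive integers $m,n$ with $m^2n\mid\Delta$, and a coordinate $\xi$ on the conic, such that at irrational points
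\begin{equation}\label{eq:OD}
 \lambda_\Phi(\Xi)=m\lambda_n(\xi),\qquad \mu_\Phi(\Xi,\Xi')=m\mu_n(\xi,\xi').
\end{equation}
Here, with $s,t$ running over coprime integers,
\[
 \lambda_n(\xi)=\limsup_{s/t\to\xi}\frac{\gcd(t,n)}{t^2|s/t-\xi|},\qquad
 \mu_n(\xi,\xi')=\sup_{s,t}\frac{\gcd(t,n)\,|\xi-\xi'|}{|s-t\xi|\,|s-t\xi'|}.
\]
Thus $\lambda_1$ is the classical Lagrange constant, and $\lambda_n(\xi)=\max_{k\mid n}\lambda_1(k\xi)$.

O'Dorney obtains $m$ and $n$ from the subtrees of Bruhat--Tits trees cut out by a quaternion order, and he asks for a formula in terms of the coefficients of $\Phi$. An algorithm for computing such subtrees is given by Arenas-Carmona and Saavedra \cite{AS}. The spectra of $\mu_n$ go back to A.~Schmidt \cite{ASch}, and those of $\lambda_n$ are studied further in \cite{DDOW}.

In higher dimension, Kleinbock and Merrill \cite{KM} and Fishman, Kleinbock, Merrill and Simmons \cite{FKMS} prove theorems of Dirichlet, Khintchine and Jarn\'ik type on spheres and quadrics over $\QQ$. These results are unchanged when heights are altered by bounded factors, so they do not distinguish the lattices $L$. Cha and Kim \cite{CK} find exact correspondences for three circles and three $2$-spheres. They relate the spheres to approximation over $\QQ(\sqrt{-1})$, $\QQ(\sqrt{-2})$ and $\QQ(\sqrt{-3})$.

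\subsection{Main results}
Let $M$ be an $\OO$-lattice of rank $d$, and let $q:M\to\fc$ be a nondegenerate quadratic form with values in a fractional ideal $\fc$. The \emph{standard quadric} $(\Q_q,L_q)$ is given by
\[
 \Phi_q(X,Y,Z)=XZ-q(Y),\qquad L_q=\OO\oplus M\oplus\fc .
\]
Over $\QQ$ we may take $M=\ZZ^d$ and $\fc=\ZZ$. For any integral quadric, let $L^\circ$ be the sublattice generated by the zeros in $L$. The zeros $(1,0,0)$, $(0,0,z)$ and $(1,y,q(y))$ show that $L_q^\circ=L_q$.

\begin{thm}\label{thm:main}
Let $K$ be any number field and let $d\ge1$.
\begin{enumerate}[(a)]
\item Every integral quadric over $K$ is Diophantine equivalent to a standard quadric.
\item A similarity $g:V_\infty\to V'_\infty$ is a Diophantine equivalence from $(\Q,L)$ to $(\Q',L')$ if and only if it is a $K_\infty^\times$-multiple of a similarity $T:V\to V'$ over $K$ such that
\[
 T(L^\circ)=\fa\,L'^\circ
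\]
for some fractional ideal $\fa$.
\item For $K=\QQ$, the map $q\mapsto(\Q_q,L_q)$ induces a bijection from the genera of nondegenerate integral quadratic forms in $d$ variables, taken up to sign, to the Diophantine equivalence classes of integral quadrics of dimension $d$.
\end{enumerate}
\end{thm}

By (b), Diophantine equivalence does not depend on the metric. To make (a) concrete over $\QQ$, write a point of $\QQ^d$ in lowest terms as $s/t$, with $s\in\ZZ^d$. The corresponding primitive zero of $\Phi_q$ is $(t^2,ts,q(s))/\gcd(t,q(s))$. So every quadric has a stereographic coordinate $\xi\in\RR^d$ in which approximability is, up to a continuous factor,
\[
 \limsup_{s/t\to\xi}\frac{\gcd(t,q(s))}{t^2\dist(s/t,\xi)} .
\]
The case $d=1$, $q=nY^2$ is the function $\lambda_n$.

For conics we can say more. By \cite[Section 3]{OD}, a change of basis of $\ZZ^3$ gives
\begin{equation}\label{eq:ABCD}
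 \Phi=DXZ-AX^2-BXY-CY^2,\qquad C,D>0,\qquad \Delta=CD^2 .
\end{equation}
Put $E=B^2-4AC$. By a \emph{binary discriminant} we mean an integer congruent to $0$ or $1$ modulo $4$.

\begin{thm}\label{thm:conic}
Let $\Phi$ be as in \eqref{eq:ABCD}.
\begin{enumerate}[(a)]
\item There is exactly one pair $(m,n)$ for which \eqref{eq:OD} holds in some projective coordinate on the conic.
\item Suppose that $\Phi$ is primitive. Then $m$ is the largest integer such that $m\mid D$, $m^4\mid\Delta$, and $E/m^2$ is a binary discriminant. For a prime $p$, put $\nu=v_p(\Delta/m^4)$ and let $\chi$ be the Kronecker symbol $\bigl(\frac{E/m^2}{p}\bigr)$. Then
\[
 v_p(n)=\begin{cases}
 \nu&\text{if }p\nmid D/m\text{ or }\chi=1,\\
 \min(\nu,1)&\text{if }p\mid D/m\text{ and }\chi=0,\\
 0&\text{if }p\mid D/m\text{ and }\chi=-1.
 \end{cases}
\]
Multiplying $\Phi$ by a positive integer multiplies $m$ by that integer and fixes $n$.
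\item We have $m^3n\mid\Delta$ for all forms, and $m^4n\mid\Delta$ for primitive forms. In both statements, equality is attained for every pair $(m,n)$.
\end{enumerate}
\end{thm}

The reduction to standard form comes from splitting a hyperbolic plane off $L^\circ$, and uses no quaternions. Most of the work lies in the ``only if'' part of Theorem \ref{thm:main}(b). There we construct points whose approximabilities detect first the rational structure and then the heights.

\section{Standard forms of quadrics}

Stereographic projection identifies affine $d$-space with an open part of $\Q$ that is dense at every place. Hence $\Q$ satisfies \emph{weak approximation}: given nonempty open subsets of $\Q(K_v)$ for finitely many places $v$, some point of $\Q(K)$ lies in all of them. The zeros span $V$, so $L^\circ$ has full rank. For every zero $P$ we have $\fa_{L^\circ}(P)=\fa_L(P)$. Thus $L$ and $L^\circ$ define the same heights on $\Q(K)$.

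\begin{prop}\label{prop:standard}
There are zeros $e,f\in V$ with $\beta(e,f)=1$, fractional ideals $\fa,\fb$, and a lattice $M_0$ in $\{e,f\}^\perp$ such that
\[
 L^\circ=\fa e\oplus M_0\oplus\fb f,\qquad \Phi(M_0)\subseteq\fa\fb .
\]
Consequently $L^\circ=\fa L_q$, where $q$ is the form $-\Phi:\fa^{-1}M_0\to\fa^{-1}\fb$.
\end{prop}

\begin{proof}
We may assume that $L=L^\circ$. Let $\fs$ be the fractional ideal generated by $\beta(L,L)$. Every vector of $L$ is a sum of zeros $P_i\in L$, and $\Phi(\sum P_i)=\sum_{i<j}\beta(P_i,P_j)$. Therefore $\Phi(L)\subseteq\fs$.

To a zero $e\in V$ attach the integral ideal $\fa_L(e)\,\beta(e,L)\,\fs^{-1}$, which depends only on $[e]$. Its valuation at a prime $\fp$ is $\fp$-adically locally constant. For all but finitely many $\fp$, the lattice $L$ is self-dual at $\fp$ and this valuation is identically $0$. For each remaining $\fp$, the valuation is $0$ for at least one $e$, because the zeros generate $L$. By weak approximation we can choose $e$ so that all these valuations are $0$. Put $\fa=\fa_L(e)$ and $\fb=\beta(e,L)$, so that $\fa\fb=\fs$.

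Since $\fb$ is a projective module, the surjection $\beta(e,\cdot):L\to\fb$ splits. So there is $f_0\in V$ with $\beta(e,f_0)=1$ and $\fb f_0\subseteq L$. From $\fb^2\Phi(f_0)\subseteq\fs$ we get $\fb\Phi(f_0)\subseteq\fa$. Hence $f=f_0-\Phi(f_0)e$ is a zero with $\beta(e,f)=1$ and $\fb f\subseteq L$.

For $W\in L$ we have $\beta(W,e)\in\fb$ and $\beta(W,f)\in\fs\fb^{-1}=\fa$. It follows that $W-\beta(W,f)e-\beta(W,e)f$ lies in $M_0=L\cap\{e,f\}^\perp$. This gives the decomposition.
\end{proof}

The expression of $\lambda_n$ as a maximum of classical approximabilities also has a general analogue. Call a lattice \emph{$\fe$-maximal} if it is maximal among the lattices on which $\Phi$ takes values in the fractional ideal $\fe$.

\begin{prop}
For some $\fe$, there are finitely many $\fe$-maximal lattices $L_i\subseteq L$ such that $\lambda_L=\max_i\lambda_{L_i}$.
\end{prop}

\begin{proof}
Let $L^\vee$ be the dual of $L$ under $\beta$, and let $\fe^{-1}$ be the ideal generated by $\Phi(L^\vee)$. A lattice that contains $\fe L^\vee$ and has values in $\fe$ pairs integrally with $L^\vee$, so it lies in $L$. There are thus finitely many such lattices. Let the $L_i$ be the maximal ones. For any zero $P$, the lattice $\fe L^\vee+\fa_L(P)P$ has values in $\fe$, so it lies in some $L_i$. Hence $H_L=\min_iH_{L_i}$ on $\Q(K)$.
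\end{proof}

\section{Heights in a chart}\label{sec:chart}

Let $\sigma$ run over the embeddings $K\to\mathbb C$, extended to $K_\infty$. For $x\in K_\infty$ put $|x|=\max_\sigma|\sigma x|$, and for a tuple take the maximum over its entries. The nonzero elements of a fixed fractional ideal satisfy $|x|\gg1$.

Take zeros $e,f\in V$ with $\beta(e,f)\neq0$, and an orthogonal basis $v_1,\dots,v_d$ of $\{e,f\}^\perp$. After rescaling $\Phi$ and $f$, the coordinates in the basis $e,v_1,\dots,v_d,f$ satisfy
\[
 \Phi=XZ-q(Y),\qquad q(Y)=Y_1^2+q_0(Y_2,\dots,Y_d).
\]
We identify $y\in K_\infty^d$ with the point $[1:y:q(y)]$. On the region $|y|\le2$, the Riemannian distance is comparable to $|y-y'|$. We identify a real number $\xi$ with $(\xi,0,\dots,0)\in K_\infty^d$, using the diagonal embedding $\RR\subseteq K_\infty$. This point lies in $\Q(K)$ only if $\xi\in\QQ$. A reduced fraction $s/t$ is represented by the zero $(t^2,st,s^2)$. Since $L$ is commensurable with $\OO^{d+2}$,
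\begin{equation}\label{eq:t2}
 H_L(s/t)\asymp t^2\qquad(|s/t|\le2).
\end{equation}

Now use a similarity $g$ to identify $V'_\infty$ with $V_\infty$. Then $V'$ is a second $K$-structure on $V_\infty$, the lattice $L'$ is discrete in $V_\infty$, and
\begin{equation}\label{eq:u}
 u\,\beta(L',L')\subseteq\OO\qquad\text{for some }u\in K_\infty^\times .
\end{equation}
Let $\R$ be the set of $y\in K_\infty^d$ with $|y|\le2$ that represent points of $\Q'(K)$.

\begin{lem}\label{lem:balanced}
For each $y\in\R$ there is a vector $P_y=x_y\cdot(1,y,q(y))\in L'$ such that $|\sigma x_y|\asymp H_{L'}(y)$ for every $\sigma$.
\end{lem}

\begin{proof}
Represent $y$ by $P=x_0\cdot(1,y,q(y))\in V'$, where $x_0\in K_\infty^\times$. Put $\fa=\fa_{L'}(P)$ and $H=H_{L'}(y)$. Then $H^r\asymp\Nm\fa\prod_\sigma|\sigma x_0|$, which is proportional to the covolume of $x_0\fa$ in $K_\infty$. Minkowski's theorem gives a nonzero $x_y\in x_0\fa$ with $|x_y|\ll H$. We also have $\prod_\sigma|\sigma x_y|\ge\Nm\fa\prod_\sigma|\sigma x_0|\gg H^r$. So each factor is comparable to $H$.
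\end{proof}

We write $h(y)=|x_y|$. Since $L'$ is discrete, only finitely many $y\in\R$ have $h(y)$ below a given bound.

\section{Rationality of equivalences}

\begin{prop}\label{prop:rational}
Let $g:V_\infty\to V'_\infty$ be a similarity. Suppose that $\lambda_L(\Xi)\ll\lambda_{L'}(g\Xi)$ whenever neither point is rational. Then $\theta g(V)=V'$ for some $\theta\in K_\infty^\times$.
\end{prop}

Throughout this section we assume the hypothesis of the proposition and keep the notation of Section \ref{sec:chart}. By \eqref{eq:t2} and Lemma \ref{lem:balanced}, there is a constant $C_0$ such that, for $\kappa>0$ and irrational $\xi\in[0,1]\setminus\R$,
\begin{equation}\label{eq:hyp}
 h(y)|y-\xi|\ge\kappa\ \text{ for all but finitely many }y\in\R
 \quad\Longrightarrow\quad \lambda_1(\xi)\le C_0/\kappa .
\end{equation}
Let $U\subseteq V$ be the span of $e,v_1,f$. We aim to show that $\theta U\subseteq V'$ for some $\theta\in K_\infty^\times$.

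For $W=(X,Y,Z)\in V_\infty$, $\xi\in\RR$ and $\tau>0$, put
\[
 Y_\xi=Y-X\xi,\qquad Z_\xi=Z-2\xi Y_1+\xi^2X,\qquad \psi_{\xi,\tau}(W)=(X/\tau,\,Y_\xi,\,\tau Z_\xi).
\]
Each map $\psi_{\xi,\tau}$ preserves $\Phi$. When $X\ne0$, put
\[
 \delta_\xi(W)=\max\Bigl(|Y_\xi|/|X|,\ \sqrt{|Z_\xi|/|X|}\Bigr).
\]
For $W=P_y$ we have $Y_\xi=x_y(y-\xi)$ and $Z_\xi=x_y\,q(y-\xi)$, so $\delta_\xi(P_y)\ll|y-\xi|$.

The first lemma is a Cantor construction in the manner of W.~Schmidt \cite{WSch}. It rests on the fact that nearby zeros of small height are orthogonal, as in the simplex lemma of Kleinbock and de Saxc\'e \cite{KdS}.

\begin{lem}\label{lem:cantor}
There is $\eta\in(0,1)$ such that every closed interval $I\subseteq[0,1]$ of length $\ell>0$ contains uncountably many irrational $\xi$ with the following properties:
\begin{enumerate}[(i)]
\item $\delta_\xi(W)\ge\eta\min(\ell,1/|X|)$ for all $W\in L'$ with $X\ne0$;
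\item $|y-\xi|\ge\eta\min(\ell,1/h(y))$ for all $y\in\R$;
\item $Z_\xi\neq0$ for all $W\in L'$ with $(X,Y_1,Z)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\delta_\xi(W)$ and $\delta_{\xi'}(W')$ are at most $\delta$, and put $\zeta=\xi'-\xi$. We have $Y'_\xi=Y'_{\xi'}+X'\zeta$ and $Z'_\xi=Z'_{\xi'}+2\zeta(Y'_{\xi'})_1+\zeta^2X'$. Computing $\beta$ after applying $\psi_{\xi,1}$ therefore gives
\begin{equation}\label{eq:pair}
 \beta(W,W')=XX'\zeta^2+O\bigl(|X||X'|\,\delta(|\zeta|+\delta)\bigr).
\end{equation}

Divide an interval of length $\ell'$ into $R$ equal closed parts. Call a part \emph{bad} if it contains a point $\xi$ with $\delta_\xi(W)\le\ell'/R$ for some $W\in L'$ with $0<|X|\le c/\ell'$. For two such pairs $(\xi,W)$ and $(\xi',W')$, equation \eqref{eq:pair} gives $\beta(W,W')=O(c^2)$. By \eqref{eq:u}, we can fix $c\in(0,1)$, independently of $R$ and $\ell'$, so that this forces $\beta(W,W')=0$.

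If the maxima defining $|X|$ and $|X'|$ are attained at the same $\sigma$, then applying $\sigma$ to \eqref{eq:pair} gives $|\xi-\xi'|\ll\ell'/R$. There are only $r$ embeddings, so the number of bad parts is bounded independently of $R$ and $\ell'$. Fix $R$ so large that there are always two disjoint parts that are not bad.

Starting from $I$ and repeatedly keeping two such parts, we obtain a Cantor set. Let $\xi$ belong to it. Given $W$ with $X\neq0$, let $k\ge0$ be least with $|X|\le cR^k/\ell$. Then $\delta_\xi(W)>\ell R^{-k-1}$. This bound equals $\ell/R$ if $k=0$, and exceeds $c/(R^2|X|)$ otherwise. So (i) holds with $\eta=c/R^2$. Taking $W=P_y$ gives (ii) after decreasing $\eta$. Finally, (iii) and irrationality exclude only countably many $\xi$.
\end{proof}

We call such a number $\xi$ \emph{remote for $I$}, and \emph{remote} if it is remote for some $I$. A remote number is not in $\R$. By (ii) and \eqref{eq:hyp}, its partial quotients are eventually at most $C_0/\eta$.

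\begin{lem}\label{lem:short}
There is $\eta'>0$ with the following property. If $\xi$ is remote and $\tau$ is large enough in terms of $\xi$, then $|\psi_{\xi,\tau}(W)|\ge\eta'$ for all nonzero $W\in L'$.
\end{lem}

\begin{proof}
Choose $\eta'\le\eta$ so that $|W|\ge\eta'$ for all nonzero $W\in L'$. Suppose that $W\in L'$ has $|\psi_{\xi,\tau}(W)|<\eta'$, with $\tau\ge1$. Then $|Y_\xi|<\eta$ and $|X||Z_\xi|<\eta^2$, so (i) gives $|X|<1/\ell$. Also $|Z_\xi|<1/\tau$. Thus $W$ lies in a finite set that does not depend on $\tau$, and for large $\tau$ we must have $Z_\xi=0$. By (iii), $X=Y_1=Z=0$. Then $\psi_{\xi,\tau}(W)=W$, and so $W=0$.
\end{proof}

Say that a reduced fraction $s/t$ is \emph{$(N,\epsilon)$-shadowed} if some $y\in\R$ satisfies $h(y)\le Nt^2$ and $|y-s/t|\le\epsilon/t^2$.

\begin{lem}\label{lem:shadow}
For every $N\ge1$ there is $\epsilon\in(0,1)$ with the following property. If there are uncountably many remote numbers whose convergents are eventually all $(N,\epsilon)$-shadowed, then $\theta U\subseteq V'$ for some $\theta\in K_\infty^\times$.
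\end{lem}

\begin{proof}
Let $\xi$ be one of these numbers, and let $y_j$ shadow its convergent $s_j/t_j$. We consider only indices that are at least a large threshold $k_0$, which depends on $\xi$. The implied constants and finite sets below may depend on $N$, but not on $\xi$ or $\epsilon$.

We have $0<|y_j-\xi|\le2/t_j^2$, so (ii) gives $\eta t_j^2/2\le h(y_j)\le Nt_j^2$. By Lemma \ref{lem:balanced}, the element $\theta_j=x_{y_j}/t_j^2$ and its inverse are $O(1)$. Put
\[
 P_j=(t_j^2,s_jt_j,s_j^2)\in U,\qquad P'_j=P_{y_j}\in L'.
\]
Fix $k$ and write $\psi=\psi_{\xi,t_k^2}$. For $k\le j\le k+3$, the bound on partial quotients gives $t_j\asymp t_k$. Since $\psi(1,y,q(y))=(t_k^{-2},\,y-\xi,\,t_k^2q(y-\xi))$, we obtain
\begin{equation}\label{eq:close}
 \psi(P_j)=O(1),\qquad \psi(P'_j)=\theta_j\psi(P_j)+O(\epsilon).
\end{equation}

For distinct $i,j$ in this range, $\beta(P_i,P_j)=(s_it_j-s_jt_i)^2$ is a bounded positive integer. As $\psi$ preserves $\beta$,
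\[
 b_{ij}:=\frac{u\,\beta(P'_i,P'_j)}{\beta(P_i,P_j)}=u\,\theta_i\theta_j+O(\epsilon).
\]
The numerator is a bounded element of $\OO$. So for small $\epsilon$ the $b_{ij}$ lie in a fixed finite subset of $K^\times$. Define $a_j\in K^\times$ by $a_{k_0}=1$ and $a_{j+1}/a_j=b_{j,j+2}/b_{j+1,j+2}$. For $k\le j\le k+3$, the ratio $a_j/a_k$ lies in a fixed finite set and equals $\theta_k/\theta_j+O(\epsilon)$.

The pairs $(s_j,t_j)$ for $k\le j\le k+3$ are bounded integer combinations of the first two of them, and any three of the $P_j$ are linearly independent. Hence there is a relation $\sum_{j=k}^{k+3}c_jP_j=0$ with bounded nonzero integers $c_j$. Put
\[
 W=\sum_{j=k}^{k+3}c_j\frac{a_j}{a_k}P'_j .
\]
By \eqref{eq:close}, $\psi(W)=\theta_k\psi(\sum c_jP_j)+O(\epsilon)=O(\epsilon)$. A bounded positive integer multiple of $W$ lies in $L'$. If $\epsilon$ is small enough, Lemma \ref{lem:short} gives $W=0$.

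So the vectors $a_jP'_j$ satisfy the same four-term recurrences as the $P_j$. The $K$-linear map $G:U\to V'$ defined by $GP_j=a_jP'_j$ for $k_0\le j\le k_0+2$ therefore satisfies this equation for all $j\ge k_0$. Extend $G$ linearly over $K_\infty$. The vector $G(P_j/t_j^2)$ equals its own first coordinate times $(1,y_j,q(y_j))$. Letting $j\to\infty$, we find
\[
 G(1,\xi,\xi^2)\in K_\infty\cdot(1,\xi,\xi^2).
\]

There are only countably many $K$-linear maps $U\to V'$, so a single $G$ arises from four different numbers $\xi$. At each archimedean place, $G$ then has four eigenvectors of which any three form a basis of its domain. Hence $G$ is multiplication by some $\theta\in K_\infty$. The first coordinate of $\theta P_{k_0}=P'_{k_0}$ is invertible, so $\theta\in K_\infty^\times$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rational}]
Suppose that no $\theta\in K_\infty^\times$ satisfies $\theta U\subseteq V'$. Choose $N>\max(1,4C_0/\eta)$, take $\epsilon$ from Lemma \ref{lem:shadow}, and put $\omega=\epsilon/(4N)$. Starting from $s_1/t_1=0/1$, we construct fractions $s_i/t_i$ with increasing denominators such that the intervals
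\[
 I_i=\Bigl[\frac{s_i}{t_i}+\frac{\omega}{t_i^2},\ \frac{s_i}{t_i}+\frac{2\omega}{t_i^2}\Bigr]
\]
are nested and
\begin{equation}\label{eq:step}
 h(y)|y-\xi|\ge\eta\epsilon/8\qquad\text{for all }\xi\in I_{i+1}\text{ and }y\in\R\text{ with }Nt_i^2<h(y)\le Nt_{i+1}^2 .
\end{equation}

Suppose that $I_i$ has been chosen, and let $\ell=\omega/t_i^2$ be its length. By Lemmas \ref{lem:cantor} and \ref{lem:shadow}, some interior point $\xi_i$ is remote for $I_i$ and has infinitely many convergents that are not $(N,\epsilon)$-shadowed. Let $s_{i+1}/t_{i+1}$ be one of them, with $t=t_{i+1}$ large. Every $\xi\in I_{i+1}$ has $|\xi-\xi_i|\le2/t^2$. So for large $t$, the interval $I_{i+1}$ lies in $I_i$ and misses the finitely many $y\in\R$ with $h(y)\le Nt_i^2$. We check \eqref{eq:step} in three ranges.
\begin{itemize}
\item If $Nt_i^2<h(y)\le1/\ell$, then (ii) gives $h(y)|y-\xi_i|\ge\eta N\omega=\eta\epsilon/4$. Replacing $\xi_i$ by $\xi$ loses at most $2/(\ell t^2)$, which is less than $\eta\epsilon/8$ for large $t$.
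\item If $1/\ell<h(y)\le\eta t^2/4$, then (ii) gives $h(y)|y-\xi|\ge\eta-2h(y)/t^2\ge\eta/2$.
\item If $\eta t^2/4<h(y)\le Nt^2$, then $y$ does not shadow $s_{i+1}/t$. Hence $|y-\xi|\ge(\epsilon-2\omega)/t^2\ge\epsilon/(2t^2)$, and \eqref{eq:step} follows.
\end{itemize}

The point $\xi\in\bigcap I_i$ is not in $\R$. It satisfies $0<|\xi-s_i/t_i|\le2\omega/t_i^2$ for all $i$, so it is irrational and $\lambda_1(\xi)\ge2N/\epsilon$. But \eqref{eq:hyp} and \eqref{eq:step} give $\lambda_1(\xi)\le8C_0/(\eta\epsilon)$. This contradicts the choice of $N$.

Thus $\theta U\subseteq V'$ for some $\theta$. Letting each $v_i$ play the role of $v_1$, we obtain $\theta^{(i)}\in K_\infty^\times$ that carries the span of $e,v_i,f$ into $V'$. All the vectors $\theta^{(i)}e$ lie in $V'$, so $\theta^{(i)}/\theta^{(1)}\in K^\times$. Hence $\theta^{(1)}V\subseteq V'$, and the two spaces have the same dimension.
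\end{proof}

\section{Classification of quadrics}

Now let $L,L'$ be lattices in the same space $V$, with heights defined by the same norms. Put
\[
 \rho([P])=\frac{H_L([P])}{H_{L'}([P])}=\Nm\bigl(\fa_L(P)\fa_{L'}(P)^{-1}\bigr)^{1/r}.
\]
The valuation of $\fa_L(P)\fa_{L'}(P)^{-1}$ at $\fp$ is bounded and $\fp$-adically locally constant. It vanishes outside the finite set $S$ of primes at which $L$ and $L'$ differ.

\begin{lem}\label{lem:ratio}
Let $\rho_0$ be a value of $\rho$ on $\Q(K)$. The irrational points $\Xi$ with $0<\lambda_L(\Xi)<\infty$ and $\lambda_{L'}(\Xi)=\rho_0\lambda_L(\Xi)$ are dense in $\Q(K_\infty)$.
\end{lem}

\begin{proof}
Let $\Omega\subseteq\Q(K_\infty)$ be open and nonempty. By weak approximation, choose zeros $e,f$ with $[e]\in\Omega$, $\beta(e,f)\ne0$ and $\rho([e])=\rho([f])=\rho_0$. Use the chart of Section \ref{sec:chart} attached to $e,f$.

Let $\xi=[0;a,a,a,\dots]$, where the integer $a$ is large and is divisible by a high power of every prime in $S$. Then $\xi\in\Omega$. Modulo $a$, the convergents $(s_k,t_k)$ are alternately $(0,1)$ and $(1,0)$. So the zeros $(t_k^2,s_kt_k,s_k^2)$ are alternately close to $e$ and to $f$ at all primes of $S$, and $\rho(s_k/t_k)=\rho_0$ for all $k$. By \eqref{eq:t2},
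\[
 H_{L'}(s_k/t_k)\,|s_k/t_k-\xi|\asymp1/a .
\]
Here and below the constants do not depend on $a$.

We claim that every other $y\in K^d$ with $\delta=|y-\xi|\le1$ satisfies $H_{L'}(y)\,\delta\gg1$. The coordinates of $P_y=(X,Y,Z)$ lie in a fixed fractional ideal. If $y_i\ne0$ for some $i\ge2$, then $h(y)\delta\ge|Y_i|\gg1$. Otherwise choose $k$ with $t_k\le\delta^{-1/2}<t_{k+1}$. Then $|s_k-t_ky_1|\le t_{k+1}^{-1}+t_k\delta\le2\sqrt\delta$. The element
\[
 x_y(s_k-t_ky_1)^2=s_k^2X-2s_kt_kY_1+t_k^2Z
\]
is nonzero and lies in the same fractional ideal. So $4h(y)\delta\gg1$, which proves the claim.

Since $H_L\asymp H_{L'}$, it follows that for large $a$ both $\lambda_L(\xi)$ and $\lambda_{L'}(\xi)$ can be computed along the convergents alone. They are therefore finite and positive, with ratio $\rho_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $T(L^\circ)=\fa L'^\circ$. Then $\fa_L(P)=\fa\,\fa_{L'}(TP)$ for every zero $P$. So $H_L([P])/H_{L'}([TP])$ is a constant times a ratio of archimedean norms, and it extends to a positive continuous function on $\Q(K_\infty)$. Thus $T$ is a Diophantine equivalence. This proves the ``if'' part of (b), and (a) follows from Proposition \ref{prop:standard}.

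Conversely, let $g$ be a Diophantine equivalence. Its factor $\phi$ is bounded below by compactness, so Proposition \ref{prop:rational} applies. After rescaling $g$ we may assume that $V'=V$ and that $g$ is the identity. After changing $\phi$ we may use the same norms for both lattices. For each value $\rho_0$ of $\rho$, Lemma \ref{lem:ratio} shows that $\phi=\rho_0$ on a dense set, hence everywhere. So $\rho$ is constant.

By weak approximation, one zero $P$ maximizes the valuations of $\fa_L(P)\fa_{L'}(P)^{-1}$ at all $\fp\in S$ simultaneously, and another minimizes them all. The two resulting ideals have equal norm, so they are equal. Hence $\fa=\fa_L(P)\fa_{L'}(P)^{-1}$ does not depend on $P$, and
\[
 L^\circ=\sum_P\fa_L(P)P=\fa\sum_P\fa_{L'}(P)P=\fa L'^\circ .
\]
This proves (b).

Now let $K=\QQ$. Each $\Phi_q$ represents $1$. So by (b), the standard quadrics of $q$ and $q'$ are equivalent exactly when $\Phi_{q'}$ is isometric over $\ZZ$ to $\Phi_q$ or to $-\Phi_q\cong\Phi_{-q}$. Under $\beta$, the lattice $L_q$ is the sum of a hyperbolic plane and the even lattice of $-q$.

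We use two results of Nikulin \cite[Corollaries 1.9.4 and 1.13.3]{Nik}. First, two even lattices lie in the same genus if and only if they have the same signature and discriminant form. Second, these data determine an indefinite even lattice up to isometry, provided that its rank exceeds by at least $2$ the minimal number of generators of its discriminant group. A hyperbolic plane has trivial discriminant group, so the second result applies to $L_q$. Thus $\Phi_q\cong\Phi_{q'}$ if and only if $q$ and $q'$ lie in the same genus. With (a), this proves (c).
\end{proof}

\section{The invariants of a conic}

\begin{proof}[Proof of Theorem \ref{thm:conic}]
(a) Let $L=\ZZ^3$ and $i=[L:L^\circ]$. By Proposition \ref{prop:standard}, $L^\circ$ has a basis in which $\Phi=c(XZ-nY^2)$, with integers $c>0$ and $n$. Comparing discriminants gives $\Delta i^2=c^3n$, so $n>0$.

Use the coordinate $\xi\mapsto[1:\xi:n\xi^2]$. The primitive zeros are $\pm P$, where $P=(t^2,st,ns^2)/\gcd(t,n)$ with $s,t$ coprime. For $\Sigma=(1,(\xi+\xi')/2,n\xi\xi')$ we find
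\[
 \Phi(\Sigma)=-\frac{cn(\xi-\xi')^2}4,\qquad
 \beta(\Sigma,P)=\frac{cn(s-t\xi)(s-t\xi')}{\gcd(t,n)} .
\]
Substituting in \eqref{eq:quality} gives \eqref{eq:OD} with
\begin{equation}\label{eq:mn}
 m=c/i,\qquad n=\Delta i^2/c^3 .
\end{equation}
That $m$ is an integer will follow from (b).

For uniqueness, suppose that $\gamma\in\mathrm{PGL}_2(\RR)$ satisfies $m\lambda_n(\xi)=m'\lambda_{n'}(\gamma\xi)$ whenever $\xi$ and $\gamma\xi$ are irrational. The function $\lambda_n$ is the approximability on the standard conic $XZ=nY^2$, for the Euclidean norm and the metric $|d\xi|/\|(1,\xi,n\xi^2)\|$. All Riemannian metrics on a circle are conformal, so $\gamma$ induces a Diophantine equivalence. By Theorem \ref{thm:main}, $n=n'$ and $\gamma$ is rational. The infimum of $\lambda_n$ over the irrationals is finite and positive, so $m=m'$.

(b) Formula \eqref{eq:mn} gives two rules. Multiplying $\Phi$ by $j$ replaces $(m,n)$ by $(jm,n)$. So does restricting $\Phi$ to a sublattice of index $j$ that contains $L^\circ$.

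Fix $p$ and suppose that $p\nmid\Phi$. Let $k$ be the largest integer such that $p^k\mid D$, $p^{4k}\mid\Delta$, and $E/p^{2k}$ is a binary discriminant. The conditions on $m$ in the theorem can be tested one prime at a time. So we must show that $v_p(m)=k$, and that $v_p(n)$ is given by the stated formula with $p^k$ in place of $m$. We use induction on $v_p(\Delta)$, and write $F=AX^2+BXY+CY^2$.

\emph{Case 1: $p\nmid D$ or $(\frac Ep)=1$.} Here $k=0$. There is a zero $P\in L$ with $\beta(P,L)\not\subseteq p\ZZ$. If $p\nmid D$, take $P=(0,0,1)$. Otherwise, a simple root of $F$ modulo $p$ gives a smooth point of the reduced conic, which lifts by Hensel's lemma and weak approximation. As in Proposition \ref{prop:standard}, $P$ lies in a hyperbolic plane that splits $L\otimes\ZZ_{(p)}$. This localization is then in standard form and is generated by its zeros. So $p\nmid ci$, and $(v_p(m),v_p(n))=(0,v_p(\Delta))$.

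\emph{Case 2: $p\mid D$ and $(\frac Ep)=-1$.} Again $k=0$. The rational points are represented by $(Ds^2,Dst,F(s,t))$ with $s,t$ coprime. These vectors are primitive at $p$, since $F$ is anisotropic modulo $p$. So at $p$ the lattice $L^\circ$ is the image of $(x,y,z)\mapsto(Dx,Dy,Ax+By+Cz)$. This map has determinant $\Delta$ and pulls $\Phi$ back to $\Delta(xz-y^2)$. Hence $v_p(c)=v_p(i)=v_p(\Delta)$, and $(v_p(m),v_p(n))=(0,0)$.

\emph{Case 3: $p\mid D$ and $p\mid E$.} Modulo $p$, the form $F$ is a nonzero multiple of the square of a linear form. We apply a transformation of the kind introduced by Watson \cite{Wat}.
\begin{enumerate}[(I)]
\item If $p\nmid C$, a substitution $Y\mapsto Y+aX$ arranges that $p\mid A$ and $p\mid B$, without changing $C,D,E$. All integral zeros then have $p\mid Y$. Put $\Phi^{(1)}=\Phi(X,pY,Z)/p$. Its coefficients are $(A/p,\,B,\,pC,\,D/p)$.
\item If $p\mid C$, then $p\mid B$ and $p\nmid A$. All integral zeros have $p\mid X$. Put $\Phi^{(1)}=\Phi(pX,Y,Z)/p$. Its coefficients are $(pA,\,B,\,C/p,\,D)$.
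\end{enumerate}
The form $\Phi^{(1)}$ has the same $m,n,E$ as $\Phi$, and discriminant $\Delta/p$. In both subcases $p\mid B$ and $p\mid AC$. So $E/p^2$ is a binary discriminant exactly when $p^2\mid AC$, for $p=2$ as well as for odd $p$. In (I), $p\mid\Phi^{(1)}$ means that $p^2\mid A$ and $p^2\mid D$. In (II), it means that $p^2\mid C$. Thus in both subcases $p\mid\Phi^{(1)}$ if and only if $k\ge1$.

Suppose that $k=0$. We must show that $(v_p(m),v_p(n))=(0,1)$. The form $\Phi^{(1)}$ is primitive at $p$ and also has $k=0$. If it falls under Case 3, the induction hypothesis applies. If not, then we are in (I) with $v_p(D)=1$. In that event $v_p(\Delta/p)=1$, and Case 1 applied to $\Phi^{(1)}$ gives $(0,1)$.

Suppose that $k\ge1$. The form $\Phi^{(2)}=\Phi^{(1)}/p$ is primitive at $p$, and it has invariants $m/p$, $n$, $\Delta/p^4$ and $E/p^2$. It suffices to check that passing to $\Phi^{(2)}$ lowers $k$ by $1$ and leaves the predicted value of $v_p(n)$ unchanged. In (II) this is clear, because $D$ becomes $D/p$. In (I), both forms satisfy $v_p(\Delta)=2v_p(D)$. For such forms, $p^k\mid D$ follows from $p^{4k}\mid\Delta$, and $p\mid D/p^k$ holds whenever $\nu>0$. So the predictions depend only on $\Delta$ and $E$, and the check is again clear. This completes the induction.

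(c) Part (b) gives $m^4n\mid\Delta$ for primitive forms. Multiplying a form by $j$ multiplies $m$ by $j$ and $\Delta$ by $j^3$, so $m^3n\mid\Delta$ in general. By (b), the forms
\[
 m(XZ-nY^2)\qquad\text{and}\qquad mXZ-X^2-m^2nY^2
\]
both have invariants $(m,n)$. The first has discriminant $m^3n$. The second is primitive and has discriminant $m^4n$.
\end{proof}

\section{Unanswered questions}

Theorem \ref{thm:main} classifies approximability as a function on the quadric. The Lagrange spectrum records only the values of that function, and we have not shown that it is a complete invariant.
\begin{enumerate}
\item Does the set of values of $m\lambda_n$ determine $(m,n)$? We do not know this even when $m=1$ and $n$ ranges over the primes.
\item Is there a comparable list of standard forms for other flag varieties, beginning with the twisted cubic?
\end{enumerate}

\appendix
\section{Examples}

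The unit sphere $S^d$ is defined by $\Phi=X_0^2-X_1^2-\dots-X_{d+1}^2$. Every integral zero has even coordinate sum. The sublattice of vectors with even coordinate sum is split by the zeros $(1,1,0,\dots,0)$ and $(1,0,1,0,\dots,0)$. The form on it becomes $2(XZ-q(Y))$, where
\[
 q(Y)=\tfrac12\sum Y_i^2\quad\text{on}\quad D_d=\Bigl\{Y\in\ZZ^d:\sum Y_i\text{ is even}\Bigr\}.
\]
So this sublattice is $L^\circ$, and the invariant of $S^d$ is the genus of the lattice $D_d$. For $d=1$ we get $q=2Y^2$. For $d=2$ we get the norm form of $\ZZ[\sqrt{-1}]$, in agreement with \cite{CK}. For $d=4$ we get the norm form of the Hurwitz quaternions.

The following values for conics come from Theorem \ref{thm:conic}.
\[
\begin{array}{l|cc|cc}
\text{Conic}&\Delta&E&m&n\\ \hline
X^2+Y^2=2XZ\ \ (\text{the unit circle})&4&-4&1&2\\
X^2+XY+Y^2=2XZ&4&-3&1&1\\
XY+Y^2=2XZ&4&1&1&4\\
X^2+4Y^2=2XZ&16&-16&2&1\\
Y^2=p^{2j}XZ&p^{4j}&0&p^j&1\\
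Y^2=p^{2j+1}XZ&p^{4j+2}&0&p^j&p
\end{array}
\]

\end{document}
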